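\documentclass[10pt]{amsart}

\usepackage[hmargin=1in, vmargin=1in]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Mod}{Mod}
\newcommand{\Z}{\mathbb Z}

\title{Short curves detect normal generators for mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lanier and Margalit proved that a pseudo-Anosov mapping class of a closed surface normally generates the mapping class group if its stretch factor is below $\sqrt 2$. We give a short proof in which a computation in mod 4 homology takes the place of their classification of 36 configurations of curves. In genus at least 3 the same proof raises the bound from $\sqrt 2$ to $2$. We also give a short proof of their theorem on periodic normal generators.
\end{abstract}

\maketitle

\section{Introduction}

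Write $\Mod(S_g)$ for the mapping class group of the closed, connected, oriented surface $S_g$ of genus $g$. A \emph{normal generator} is an element that belongs to no proper normal subgroup of $\Mod(S_g)$. Lanier and Margalit \cite{LM} found two large families of normal generators, one periodic and one pseudo-Anosov. Our purpose is to reprove both results by short arguments, and to enlarge the second family in doing so.

\subsection*{Periodic elements} A \emph{hyperelliptic involution} is the class of an orientation-preserving involution of $S_g$ whose quotient is a sphere. The first result is \cite[Theorem 1.1]{LM}.

\begin{theorem}
\label{main:periodic}
Let $g \geq 3$. A periodic element of $\Mod(S_g)$ is either the identity, a hyperelliptic involution, or a normal generator.
\end{theorem}

The original proof uses the Birman--Hilden theorem, Kulkarni's polygonal models for periodic maps, and the classifications of involutions and of free cyclic actions. In their place we use one shortest geodesic, together with the classical fact that the level 4 congruence subgroup is torsion free.

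\subsection*{Pseudo-Anosov elements} Our main concern is the following theorem. The case $\lambda<\sqrt 2$ is \cite[Theorem 1.2]{LM}.

\begin{theorem}
\label{main:pa}
Let $f \in \Mod(S_g)$ be pseudo-Anosov with stretch factor $\lambda$. If $\lambda < \sqrt 2$, or if $g \geq 3$ and $\lambda \leq 2$, then $f$ is a normal generator.
\end{theorem}

The bound $2$ fails in genus 2, where the smallest stretch factor is about $1.722$ and is realized by elements that are not normal generators \cite[Section 4]{LM}.

Results of this kind begin with Farb, Leininger, and Margalit \cite{FLM}, who proved the lower bound $1.218$ for stretch factors in the Torelli group and in the congruence subgroups of level at least 3. Agol, Leininger, and Margalit \cite{ALM} obtained the bound $1.00031$ for level 2. The theorem of Lanier and Margalit gives $\sqrt 2$ for all proper normal subgroups, and Margalit has asked for improved bounds \cite[Problem 10.9]{Problems}. Baik, Kim, and Wu \cite{BKW} extended the theorem, with the same constant, to certain reducible elements; see also the survey \cite{BK}.

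The only earlier proof that we know is the one in \cite[Sections 6--10]{LM}. It starts from a curve $c$ that is shortest in a singular Euclidean metric for $f$. The difficult case is the one where $f$ fixes the mod 2 homology class of $c$. There the triples $(c,f(c),f^2(c))$ are sorted into 36 configurations, which are then treated by several different arguments.

\subsection*{Halving a homology class} We argue as follows. Suppose that $f$ is not a normal generator and that a very short curve $c$ meets $f(c)$ twice. Surgery then gives a curve $x$, only slightly longer than $c$, with
\[
[c]-f_*[c] = 2[x]
\]
in integral homology. Since $x$ is still short, $f$ fixes its class mod 2, and so $f^2$ fixes the class of $c$ mod 4. A short curve that agrees with its image mod 4 must be disjoint from that image, since otherwise the same surgery would give a short separating curve. This leads to three disjoint curves $x$, $f(x)$, and $f^2(x)$, and then to a handle that $f$ moves off itself, which is impossible.

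Several ingredients come from earlier work. The criteria in Section~\ref{sec:criteria} are forms of the well-suited curve criterion of \cite{LM}; we prove them from scratch and give specific credit as they appear. Surgery on a shortest curve is the method of \cite{FLM}, and for elements of the Torelli group the alternative between a short separating curve and three disjoint curves is already in \cite[Section 2]{FLM}. What we add is the mod 4 argument, which needs no hypothesis on the action of $f$ on homology, and the use of an $f$-invariant notion of size, which loses so little under surgery that the surgery can be repeated.

\subsection*{Overview of the paper} Section~\ref{sec:criteria} contains three topological lemmas. Theorem~\ref{main:periodic} is deduced from the first two in Section~\ref{sec:periodic}. In Section~\ref{sec:size} we define the size of a curve and prove two estimates, and in Section~\ref{sec:pa} we prove Theorem~\ref{main:pa}. The last two sections do not depend on Section~\ref{sec:periodic}.

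\section{Well-suited curve criteria}
\label{sec:criteria}

The lemmas of this section restrict how a mapping class can move a curve without being a normal generator. Until Section~\ref{sec:pa} we assume that $g \geq 3$.

\subsection*{Curves and bicorns} Fix a hyperbolic metric on $S_g$. A \emph{curve} is an isotopy class of essential simple loops, and we identify it with its geodesic representative. Distinct curves $a$ and $b$ then meet transversely in exactly $i(a,b)$ points, where $i$ is the geometric intersection number.

A \emph{bicorn} of $a$ and $b$ is a simple loop formed from one arc of $a$ and one arc of $b$. Two points of the hyperbolic plane are joined by only one geodesic, so every bicorn is essential and represents a curve.

For an oriented curve or bicorn $a$, we write $[a]$ for its class in $H_1(S_g;\Z)$. This class is zero mod 2 exactly when $a$ is separating. The action of a mapping class $f$ on homology is denoted $f_*$.

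\subsection*{The basic criterion} All of the group theory that we need is in the first lemma. It is \cite[Lemma 7.1]{LM}, where the formulation is attributed to Lei Chen; see also Harvey--Korkmaz \cite{HK}.

\begin{lemma}
\label{basic}
Let $f \in \Mod(S_g)$ and let $a$ be a curve. If some curve $d$ has intersection number $1$ with one of $a$ and $f(a)$ and intersection number $0$ with the other, then $f$ is a normal generator.
\end{lemma}

\begin{proof}
Let $G$ be the quotient of $\Mod(S_g)$ by the normal closure of $f$. The Dehn twists $T_a$ and $T_{f(a)} = fT_af^{-1}$ have the same image $t$ in $G$. The image $s$ of $T_d$ satisfies both $st=ts$ and $sts=tst$, so $s=t$.

All pairs of curves with intersection number 1 lie in one $\Mod(S_g)$-orbit. Hence the twists about any two curves that meet once have the same image in $G$. The Lickorish generators for $\Mod(S_g)$ are twists about curves that pairwise meet at most once and have connected union \cite[Theorem 4.13]{Primer}, so $G$ is cyclic. Since $\Mod(S_g)$ is perfect for $g \geq 3$ \cite[Theorem 5.2]{Primer}, the group $G$ is trivial.
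\end{proof}

\subsection*{Curves that meet their images at most twice} The last sentence of the next lemma follows from \cite[Lemmas 2.2, 2.3, and 7.2]{LM}. We need the more precise integral statement. The case $[a]=[b]$ of the formula in (2) appears in \cite[Lemma 2.4]{FLM}.

\begin{lemma}
\label{half}
Suppose that $f \in \Mod(S_g)$ is not a normal generator. Let $a$ be a curve such that $b=f(a)$ is distinct from $a$ and $i(a,b) \leq 2$. For any choice of orientations of $a$ and $b$, one of the following holds:
\begin{enumerate}
\item $i(a,b)=0$ and $[a] = \pm [b]$;
\item $i(a,b)=2$ and there are oriented bicorns $x_1$ and $x_2$ of $a$ and $b$, sharing no arc, with
\[
[a]-[b] = 2[x_1] = 2[x_2].
\]
\end{enumerate}
In particular, $[a] \equiv [b] \bmod 2$.
\end{lemma}

\begin{proof}
Lemma~\ref{basic} with $d=b$ shows that $i(a,b) \neq 1$. Call the components of $(a \cup b) \setminus (a \cap b)$ \emph{edges} and the components of $S_g \setminus (a \cup b)$ \emph{regions}. No edge has the same region on both sides. Otherwise some simple loop $d$ would cross that edge once and have no other point in $a \cup b$, contrary to Lemma~\ref{basic}.

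Suppose that $i(a,b)=0$. A region adjacent to $a$ has oriented boundary $\pm a$ or $\pm a \pm b$, so $[a]=0$ or $[a] = \pm[b]$. Likewise $[b]=0$ or $[a]=\pm[b]$. Together these give (1).

Suppose that $a \cap b$ consists of two points $p$ and $q$. Write $a = \alpha_1+\alpha_2$ and $b = \beta_1+\beta_2$, where the edges $\alpha_1,\beta_1$ run from $p$ to $q$ and the edges $\alpha_2,\beta_2$ run from $q$ to $p$. The bicorns
\[
x_1 = \alpha_1-\beta_1 \quad \text{and} \quad x_2 = \alpha_2-\beta_2
\]
satisfy $[x_1]+[x_2] = [a]-[b]$. It remains to show that $[x_1]=[x_2]$.

Choose coordinates at $p$ in which $a$ is the horizontal axis, directed to the right, and $b$ is the vertical axis, directed upward. All four edges are visible: $\alpha_1$ and $\beta_1$ bound the first quadrant, and $\alpha_2$ and $\beta_2$ bound the third. Let $B$ be the union of the one or two regions containing these two quadrants. The second and fourth quadrants are each adjacent to both the first and the third, so neither lies in $B$. Thus each edge has $B$ on exactly one side, namely on the left of $\alpha_1$ and $\beta_2$ and on the right of $\beta_1$ and $\alpha_2$. Up to sign, the oriented boundary of $B$ is therefore
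\[
\alpha_1-\beta_1-\alpha_2+\beta_2 = x_1-x_2. \qedhere
\]
\end{proof}

\subsection*{Displaced handles} The two situations in the next lemma are the ones ruled out for the Torelli group in \cite[Lemmas 2.2 and 2.3]{FLM}. Part (1) is \cite[Lemma 2.4]{LM}, and part (2) is a case of the good pair criterion of \cite[Section 9]{LM}.

\begin{lemma}
\label{handle}
An element $f \in \Mod(S_g)$ is a normal generator if there is either
\begin{enumerate}
\item a separating curve $a$ with $f(a) \neq a$ and $i(a,f(a)) \leq 2$, or
\item a nonseparating curve $a$ such that $a$, $f(a)$, and $f^2(a)$ are distinct and pairwise disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $f$ is not a normal generator. Cut $S_g$ along the two curves in (1) or the three curves in (2). We claim that every piece has positive genus.

In (1) the number $i(a,f(a))$ is even. If it is 0, there are three pieces, each with one or two boundary circles. None is a disk or an annulus, since the curves are essential and distinct. If it is 2, each side of $a$ is separated by a single arc of $f(a)$. Each of the four pieces is then bounded by a single bicorn, and so is not a disk.

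In (2), Lemma~\ref{half} gives $f_*[a]=\pm[a]$, so any two of the three curves together separate $S_g$. Hence, in the surface obtained by cutting along $a$, each of $f(a)$ and $f^2(a)$ separates the two boundary circles from one another. There are thus three pieces, each with two boundary circles, and none is an annulus. The claim follows.

Let $R$ be a subsurface whose boundary is $a$ in case (1) and $a \cup f(a)$ in case (2). Represent $f$ by a homeomorphism $\phi$ that takes the components of $\partial R$ to geodesics. Then $R$ and $\phi(R)$ are distinct unions of pieces, so the interior $P$ of some piece lies in exactly one of them. Since $\phi(P)$ lies inside or outside $\phi(R)$ according as $P$ lies inside or outside $R$, the sets $P$ and $\phi(P)$ are disjoint. By the claim, $P$ contains curves $u$ and $d$ with $i(u,d)=1$. As $i(f(u),d)=0$, this contradicts Lemma~\ref{basic}.
\end{proof}

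\section{Application: periodic normal generators}
\label{sec:periodic}

Here we prove Theorem~\ref{main:periodic}. The main step is to show that a periodic element that is not a normal generator acts trivially on mod 2 homology. The exchange of arcs used for this is a standard device for shortest cycles; compare Thomassen's three-path condition \cite{Thomassen}.

We quote two classical facts. First, a periodic mapping class is represented by an isometry, of the same order, of some hyperbolic metric \cite[Theorem 7.1]{Primer}. Second, a periodic mapping class that acts trivially on $H_1(S_g;\Z/m\Z)$ for some $m \geq 3$ is the identity \cite[Theorem 6.9]{Primer}.

\begin{proof}[Proof of Theorem~\ref{main:periodic}]
Let $f$ be a nontrivial periodic element that is not a normal generator. Choose the hyperbolic metric so that $f$ is represented by an isometry $\phi$ of the same order. Let $V$ be the subspace of $H_1(S_g;\Z/2\Z)$ fixed by $f_*$.

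Suppose that $V$ is proper, and let $a$ be a shortest curve whose class lies outside $V$. Then $b=\phi(a)$ is another such curve, and $[a] \not\equiv [b] \bmod 2$. By Lemma~\ref{half} we have $i(a,b) \geq 3$. Let $\alpha$ be a shortest edge of $a \cup b$; by symmetry we may assume that $\alpha \subset a$. Its endpoints divide $b$ into arcs $\beta_1$ and $\beta_2$, each at least as long as $\alpha$. The bicorns $\alpha \cup \beta_1$ and $\alpha \cup \beta_2$ are therefore no longer than $b$. They have corners, so their geodesic representatives are strictly shorter than $b$, and their classes lie in $V$. But these classes sum to the class of $b$, a contradiction.

Thus $f_* = I+2M$ for an integer matrix $M$. It follows that $f_*^2 \equiv I \bmod 4$, and so $\phi$ has order 2. It remains to show that the closed orientable surface $X = S_g/\langle \phi \rangle$ is a sphere.

If not, $X$ contains a one-holed torus $Y$ that avoids the branch points. The monodromy $H_1(Y;\Z/2\Z) \to \Z/2\Z$ of the double cover kills a nonzero class, and this class is represented by a nonseparating simple loop $u$. The preimage of $u$ is a pair of disjoint simple loops $v$ and $\phi(v)$. If their complement is connected, then some simple loop crosses $v$ once and misses $\phi(v)$, contrary to Lemma~\ref{basic}. Otherwise, since $X \setminus u$ is connected, the complement has two components and $\phi$ exchanges them. Each has two boundary circles and Euler characteristic $1-g<0$, and so has positive genus. Two curves that meet once in one of the components again contradict Lemma~\ref{basic}.
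\end{proof}

\section{Stretch factors and sizes of curves}
\label{sec:size}

Let $f \in \Mod(S_g)$ be pseudo-Anosov with stretch factor $\lambda$. In this section we attach an $f$-invariant size to each curve. We then bound the sizes of bicorns, and deduce that a curve of small size meets its image at most twice.

\subsection*{Invariant laminations} Let $\mu_+$ and $\mu_-$ be the two measured geodesic laminations that are projectively invariant under $f$. For a curve $a$, set $a^{\pm} = i(a,\mu_\pm)$. We use the following standard facts; see \cite{CB,FLP}.
\begin{enumerate}
\item[(L1)] The transverse measure of $\mu_\pm$ induces a measure without atoms on the geodesic $a$, of total mass $a^\pm>0$. Any bicorn homotopic to $a$ has mass at least $a^\pm$.
\item[(L2)] With suitable labeling, $f(a)^+ = \lambda a^+$ and $f(a)^- = \lambda^{-1}a^-$. In particular no nonzero power of $f$ fixes a curve.
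\item[(L3)] For each $L$, only finitely many curves satisfy $a^++a^- \leq L$.
\end{enumerate}
The last fact holds because $a^++a^-$ is at least the length of $a$ in the corresponding singular Euclidean metric.

\subsection*{Size} Define the \emph{size} of a curve $a$ to be
\[
|a| = \sqrt{a^+a^-}.
\]
The size of a bicorn is the size of the curve it represents. Up to a factor of 2, this is the value of $e^ta^++e^{-t}a^-$ at the time $t$ when $a$ is balanced in the sense of Masur and Minsky \cite{MM}.

By (L2) we have $|f(a)|=|a|$. Also by (L2), each $f$-orbit of curves contains a curve $a$ with $\lambda^{-1} \leq a^+/a^- \leq \lambda$, and for this curve $a^++a^- \leq 2\sqrt{\lambda}\,|a|$. So by (L3) only finitely many orbits have size below a given bound, and there is a curve of least size. \emph{We scale the measures so that the least size is $1$.}

\subsection*{Size versus intersection number} For $k \geq 1$, set
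\[
C_k = \frac{\lambda^{k/2}+\lambda^{-k/2}}{2}.
\]
Note that $1 < C_1 < C_2$.

\begin{lemma}
\label{sum}
Let $a$ be a curve and let $k \geq 1$. If $x_1,\dots,x_n$ are bicorns of $a$ and $f^k(a)$, no two of which share an arc, then
\[
|x_1| + \cdots + |x_n| \leq 2C_k|a|.
\]
\end{lemma}

\begin{proof}
By (L1) and (L2) we have $\sum x_j^+ \leq (1+\lambda^{k})a^+$ and $\sum x_j^- \leq (1+\lambda^{-k})a^-$. The Cauchy--Schwarz inequality gives
\[
\sum \sqrt{x_j^+x_j^-} \leq \sqrt{(1+\lambda^k)(1+\lambda^{-k})\,a^+a^-} = 2C_k|a|. \qedhere
\]
\end{proof}

The next lemma plays the role of \cite[Proposition 2.7]{FLM}.

\begin{lemma}
\label{two}
Let $a$ be a curve and let $k \geq 1$. If $C_k|a| < 3/2$, then $i(a,f^k(a)) \leq 2$.
\end{lemma}

\begin{proof}
Suppose not, and choose any three points of $a \cap f^k(a)$. They divide each of the two curves into three arcs, one for each pair of points. Given a pair, let $\alpha \subset a$ and $\beta \subset f^k(a)$ be the corresponding arcs. Follow $\beta$ from one endpoint until it next meets $\alpha$, and return along $\alpha$. This gives a bicorn contained in $\alpha \cup \beta$. The three bicorns obtained in this way share no arcs, and each has size at least 1. Lemma~\ref{sum} gives $3 \leq 2C_k|a|$, a contradiction.
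\end{proof}

\section{Application: pseudo-Anosov normal generators}
\label{sec:pa}

We now combine Sections~\ref{sec:criteria} and~\ref{sec:size}, following the plan described in the introduction.

\begin{proof}[Proof of Theorem~\ref{main:pa}]
For $g \leq 2$ the statement is vacuous, as in \cite{LM}. The group $\Mod(S_0)$ is trivial, the smallest stretch factor in genus 1 is $(3+\sqrt 5)/2$, and the smallest in genus 2 exceeds $1.72$ by a theorem of Cho and Ham \cite{CH}. So assume that $g \geq 3$ and $\lambda \leq 2$. Then
\begin{equation}
\label{ineq}
C_1^2C_2 \leq \frac 98 \cdot \frac 54 < \frac 32. \tag{$*$}
\end{equation}
Suppose that $f$ is not a normal generator. Then neither is $f^2$. We will reach a contradiction in four steps, using throughout that $f$ and $f^2$ fix no curve.

\medskip

\noindent \emph{Step 1. If $x$ is an oriented curve with $|x| \leq C_1C_2$, then $x$ is nonseparating and $f_*[x] \equiv [x] \bmod 2$.}

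\smallskip

By \eqref{ineq} and Lemma~\ref{two} we have $i(x,f(x)) \leq 2$. The two assertions now follow from Lemma~\ref{handle}(1) and Lemma~\ref{half}, respectively.

\medskip

\noindent \emph{Step 2. Let $a$ be an oriented curve with $|a| \leq C_1$, let $k \in \{1,2\}$, and let $\epsilon = \pm 1$. If $f_*^k[a] \equiv \epsilon[a] \bmod 4$, then $i(a,f^k(a))=0$ and $f_*^k[a] = \epsilon[a]$.}

\smallskip

Let $b=f^k(a)$, oriented so that $[b] = \epsilon f_*^k[a]$. Since $C_k|a| \leq C_1C_2 < 3/2$, Lemma~\ref{two} gives $i(a,b) \leq 2$, and so Lemma~\ref{half} applies to $f^k$ and $a$. If the conclusion of Step 2 fails, there is an oriented curve $x$ with
\[
[a]-[b] = 2[x] \quad \text{and} \quad |x| \leq C_1C_2.
\]
Indeed, if $i(a,b)=0$ and $[b]=-[a]$, we take $x=a$. If $i(a,b)=2$, we take the smaller of the two bicorns from Lemma~\ref{half}, which has size at most $C_k|a|$ by Lemma~\ref{sum}. By hypothesis $[a]-[b]$ is divisible by 4, so $[x]$ is divisible by 2. Thus $x$ is separating, contrary to Step 1.

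\medskip

\noindent \emph{Step 3. There is an oriented curve $x$ with $|x| \leq C_1$ and $f_*[x] = \pm[x]$.}

\smallskip

Let $c$ be an oriented curve of size 1. By Lemma~\ref{two} we have $i(c,f(c)) \leq 2$, so Lemma~\ref{half} applies. If $i(c,f(c))=0$, we take $x=c$. Otherwise Lemmas~\ref{half} and~\ref{sum} give an oriented curve $x$ with $|x| \leq C_1$ and $[c]-f_*[c] = 2[x]$. Applying $I+f_*$ to this equation, we obtain
\[
[c]-f_*^2[c] = 2\big([x]+f_*[x]\big).
\]
By Step 1 the right-hand side is divisible by 4. By Step 2 the left-hand side is then zero. Hence $f_*[x]=-[x]$.

\medskip

\noindent \emph{Step 4. The contradiction.}

\smallskip

The curve $x$ from Step 3 is nonseparating by Step 1. It satisfies the hypothesis of Step 2 for both $k=1$ and $k=2$, so
\[
i(x,f^2(x)) = 0 \quad \text{and} \quad i(f(x),f^2(x)) = i(x,f(x)) = 0.
\]
By Lemma~\ref{handle}(2), $f$ is a normal generator after all.
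\end{proof}

For $g \geq 3$ the bound on $\lambda$ was used only to obtain $C_1^2C_2<3/2$. The proof therefore applies whenever $\lambda+\lambda^{-1} < \sqrt{13}-1$, that is, whenever $\lambda < 2.137\ldots$.

\end{document}
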